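# Computation-information gap in motif discovery and local multiple alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the planted motif problem. An unknown word of length $\ell$ is hidden in $t$ random sequences of length about $n$. Each copy retains a letter with probability $\rho$ and undergoes insertions and deletions at rate $\delta$. The task is to locate the copies. Let $w=\ell\wedge\sqrt{\ell/\delta}$. For $t\le nw/\ell$, we prove that, up to logarithmic factors, (i) the information threshold is $\rho^2\asymp w^{-1}\vee(tw)^{-1/2}$, and (ii) low-degree polynomials fail below $\rho^2\asymp w^{-1/2}$, a level reached in polynomial time by comparing the sequences two at a time. With many sequences, the two thresholds are $\rho=\ell^{-1/2}$ and $\rho=\ell^{-1/4}$ without indels, and $\rho=\ell^{-1/4}$ and $\rho=\ell^{-1/8}$ at a constant indel rate. When the sequences are long and each carries the motif with probability at most $1/2$, we also describe the region between the thresholds. There, sums of arbitrary functions of $r$ sequences fail for $r\ll1/(\rho^4w)$, while an algorithm running in time $n^{O(r)}$ succeeds with $r$ larger by a factor $\log^2n$.

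## 1 Introduction

Finding a pattern that several long sequences share up to mutations is a basic task of computational biology, known as motif discovery or local multiple alignment [1, 2, 3]. Its standard random model is the planted motif problem of Pevzner and Sze [4]. How weak the motif may be before algorithms lose it has mostly been explored through experiments and significance calculations [4, 5, 6]. We answer this question for long motifs, within the low-degree model of computation.

**Set-up.** Fix an alphabet $[q]$ with $q\ge2$, integers $2\le t\le n$ and $1\le\ell\le n$, and parameters $\rho,\beta\in(0,1]$ and $\delta\in[0,1/2]$. The motif $\mu$ is uniform on $[q]^\ell$. Independently, each sequence $a\in[t]$ receives a *placement* $\omega_a=(I_a,s_a,\eta_a)$ made of the following independent variables:

- a Bernoulli$(\beta)$ variable $I_a$, which tells whether the sequence carries the motif;
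- a starting point $s_a$, uniform on $[n]$;
- steps $\eta_{a,1},\dots,\eta_{a,\ell}$, equal to $0,1,2$ with probabilities $\delta/2,\,1-\delta,\,\delta/2$.

If $I_a=1$ and $\eta_{a,j}\ge1$, the $j$-th letter of the motif is placed at
$$\varphi_a(j)=s_a+\eta_{a,1}+\dots+\eta_{a,j}.$$
Otherwise $\varphi_a(j)$ is undefined. A step $0$ thus deletes the letter, and a step $2$ inserts a random letter before it.

We observe $Y_1,\dots,Y_t\in[q]^{n+2\ell}$. Given $\mu$ and $\omega=(\omega_a)$, all their letters are independent. The letter $Y_{a,\varphi_a(j)}$ is a copy of $\mu_j$ with probability $\rho$ and is uniform otherwise. All other letters are uniform.

The case $\delta=0$, $\beta=1$ is the planted motif problem with independent mutations. The case $\beta<1$ is the "zero or one occurrence per sequence" model of [2]. An algorithm is *correct on sequence $a$* if it finds $I_a$ and, when $I_a=1$, finds $s_a$ within $2\ell$.

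**The cost of an unknown motif.** Indels shift the letters of a copy by about $\sqrt{\delta\ell}$, which suggests that the motif behaves like a word of length
$$w=\ell\wedge\sqrt{\ell/\delta}.$$
Heuristically, comparing a copy with the motif itself gives a signal-to-noise ratio $\rho^2w$, whereas comparing two copies gives only $\rho^4w$. An average of $r$ correctly aligned copies interpolates between the two and gives
$$\mathrm{snr}_r=\rho^2w\,(1\wedge r\rho^2).$$
However, a search through the alignments of $r$ sequences costs $n^r$. This raises two questions.

1. Can an efficient algorithm exploit many sequences to find a motif that is invisible in every pair?
2. How weak a motif can be located when computation is free?

**Our contribution.** We answer both questions up to logarithmic factors.

1. We prove that low-degree polynomials learn almost nothing about the location of a copy when $\rho^4w$ is small and $t\le nw/\ell$ (Theorem 1). Pairwise comparison succeeds when $\rho^4w\gtrsim\log^2n$ (Theorem 3).
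2. We prove that locating the copies is impossible when $\mathrm{snr}_t\lesssim1$ (Theorem 4). For $\beta=1$, almost all of them can be located when $\mathrm{snr}_t\gg\log^2n$ (Theorem 3).

| $\rho^2\lesssim \frac1w\vee\frac1{\sqrt{tw}}$ | $\frac1w\vee\frac1{\sqrt{tw}}\ \widetilde\ll\ \rho^2\ \widetilde\ll\ \frac1{\sqrt w}$ | $\rho^2\gtrsim\frac{\log n}{\sqrt w}$ |
|:-:|:-:|:-:|
| Impossible | Possible, but low-degree hard | Easy |

*The three regimes for $\beta=1$, $\ell\ll n$ and $t\le nw/\ell$. The sign $\widetilde\ll$ hides powers of $\log n$.*

For $\beta\le1/2$ and long sequences, we also prove a lower bound against sums of arbitrary functions of $r$ sequences (Theorem 2). Its dependence on $r$ matches that of our $n^{O(r)}$-time algorithm.

**Literature review.** Worst-case versions of motif discovery are NP-hard [7] and hard in the parameterized sense [8]. Li, Ma and Wang [7] gave approximation schemes that enumerate $r$-tuples of windows. In the random model, efficient algorithms with guarantees are known for small mutation probabilities [9]. To our knowledge, no average-case computational lower bound was available, even without indels.

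For two sequences, Hwa and Lässig [10] and Drasdo, Hwa and Lässig [11] developed a non-rigorous scaling theory that treats a gapped alignment as a directed polymer. The related problem of detecting a path in a noisy lattice is studied in [12]. Romanov, Bendory and Ordentlich [13] found the statistical transition for recovering a long Gaussian signal from cyclically shifted noisy copies, using an exponential-time estimator.

The failure of polynomials of polylogarithmic degree is a standard form of evidence for computational hardness [14, 15]. Schramm and Wein [16] reduced such lower bounds for estimation to bounds on joint cumulants. Even, Giraud and Verzelen [17] controlled these cumulants for Gaussian mixtures through connectivity and parity constraints on a multigraph. In [18] they simplified the analysis by conditioning on the latent variables. We use both techniques. Even and Ganassali [19] showed that, for low-degree polynomials, aligning many Gaussian graphs is essentially as hard as aligning two. Functions of few samples or few coordinates were studied for testing problems in [20, 21].

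**Outline and notation.** Section 2 contains the computational lower bounds. Section 3 contains the algorithm and the information lower bound, and Section 4 discusses the results. The proofs are in the appendices. The constants $c,C$, and those hidden in $\lesssim$, depend only on $q$.

## 2 Low-degree lower bounds

We compare estimators from two linear classes with the constant estimator.

**Definition 1.** Let $\mathcal P_D$ be the span of the functions of $Y$ that depend on at most $D$ letters. Let $\mathcal S_r$ be the span of the functions that depend on at most $r$ sequences. For a real random variable $x$ and a class $\mathcal F$, set
$$\mathrm{MMSE}(x;\mathcal F)=\inf_{f\in\mathcal F}\mathbb E\big[(f(Y)-x)^2\big].$$

The class $\mathcal P_D$ consists of the polynomials of degree at most $D$ in the indicators $\mathbf 1\{Y_{a,i}=y\}$. The constant estimator $\mathbb E[x]$ has error $\mathrm{Var}(x)$.

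**Theorem 1.** *Let $D\ge1$ and assume that*
$$\zeta:=1500\,q^4D^{13}\rho^4\Big(w\vee\frac{t\ell}{n}\Big)\le\frac14 .$$
*Then every function $x$ of $(\omega_1,\omega_2)$ satisfies*
$$\mathrm{MMSE}(x;\mathcal P_D)\ge(1-2\zeta)\,\mathrm{Var}(x).$$

The target $x$ may be the indicator that two given positions of $Y_1$ and $Y_2$ come from the same letter of the motif. It may also be as crude as $\mathbf 1\{s_1\le n/2\}$. So, if $t\le nw/\ell$ and $\rho^4w\ll D^{-13}$, a polynomial of degree $D$ cannot even tell in which half of the first sequence the copy lies.

Alignment scores computed by dynamic programming need not have low degree. The next result covers them, since $\mathcal S_2$ contains every function of a pair of sequences. Note also that $\mathcal P_r\subset\mathcal S_r$.

**Theorem 2.** *Let $c_0=1/(200q^2)$. Assume that $\beta\le1/2$ and $r\rho^2(1\vee\rho^2w)\le c_0$. Then every function $x$ of $\omega$ satisfies*
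$$\mathrm{MMSE}(x;\mathcal S_r)\ge\Big(1-300\,\frac{tr\ell}{n}\Big)\mathrm{Var}(x).$$

If $\rho^2w\ge1$, the second assumption reads $r\le c_0/(\rho^4w)$.

**Sketch of the proofs.** Both proofs start from the cumulant bound of [16]. We state it for tensor-valued cumulants (Lemma 1), so that one coordinate of the data can be a letter or a whole sequence.

To evaluate squared norms, we introduce an independent copy $\omega'$ of the placements. Each sequence then defines a matching $R_a=\{(j,j'):\varphi_a(j)=\varphi'_a(j')\}$. A given pair belongs to $R_a$ with probability at most $1/n$. Once $R_a$ meets a fixed matching, it meets it $O(w)$ more times on average (Lemma 2). This is where $w$ comes from.

For Theorem 1, the non-zero terms are indexed by hypergraphs on the sequences. After summing over the sequences, a hyperedge that reaches a new sequence contributes at most $t\ell/n$, and any other hyperedge contributes about $w$ (Lemma 3). Each hyperedge also carries a factor at most $\rho^4$.

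For Theorem 2, we expand over the subgraphs of the union of the matchings. Only subgraphs without leaves survive, so it is enough to count cycles (Lemma 4).

## 3 Information barrier

### 3.1 Locating the motif with templates built from $r$ sequences

Let $h(1)=1$, $h(2)=-1$, and $h(y)=0$ for the other letters. Define a block length, a number of blocks and a threshold by
$$b=4\big\lceil\sqrt{10\delta\ell\log n}+5\log n\big\rceil,\qquad p=\lfloor\ell/b\rfloor,\qquad\tau^2=c_1^2\,\rho^2p\,(1\wedge r\rho^2),$$
where $c_1$ is a small constant. For $i\in[n]$, summarize the window of $Y_a$ that follows position $i$ by the vector $V_a(i)\in\mathbb R^p$ with coordinates
$$V_a(i)_m=b^{-1/2}\sum_{u=(m-1)b+1}^{mb}h(Y_{a,i+u}).$$
Split the sequences into two halves, of sizes $\lfloor t/2\rfloor$ and $\lceil t/2\rceil$, and proceed as follows.

1. List the *templates*. These are the non-zero vectors $v=V_{a_1}(i_1)+\dots+V_{a_r}(i_r)$, where $a_1,\dots,a_r$ are distinct sequences of the first half.
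2. Say that $v$ *hits* a sequence $a$ of the second half at $i$ if $\langle v,V_a(i)\rangle\ge\tau\|v\|$. Select a template that hits the largest number of sequences.
3. For each sequence of the second half, output the first position hit by this template. If there is none, declare the motif absent.
4. Exchange the two halves and repeat.

The enumeration of $r$-tuples follows [7], and selecting a template by scoring a list of candidates is in the spirit of [13]. The running time is $n^{2r+O(1)}$. For $r=1$, the algorithm only compares windows two at a time.

**Theorem 3.** *There are constants $c_1$ and $C_0$, depending only on $q$, with the following property. Assume that $\mathrm{snr}_r\ge C_0\log^2n$. Condition on any value of $(I_a)$ for which each half contains at least $r$ sequences carrying the motif. Then, with probability at least $1-1/n$, the algorithm is correct on all sequences but at most*
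$$\frac{C_0\,r\log^2n}{\mathrm{snr}_r}.$$

Take $\beta=1$. With $r=1$, the algorithm runs in polynomial time and is correct on every sequence once $\rho^4w>C_0\log^2n$. With $r=\lfloor t/2\rfloor$, we have $\mathrm{snr}_r\ge\mathrm{snr}_t/3$, so the fraction of errors vanishes once $\mathrm{snr}_t\gg\log^2n$.

### 3.2 Information lower bound

The last condition cannot be improved by more than its logarithmic factor.

**Theorem 4.** *Assume that $\mathrm{snr}_t\le c_0/(6q)$. Then the mutual information between $s_1$ and $Y$ is at most $\log3$. Consequently, for every estimator $\hat s$ and every integer $L\ge0$ with $2L+1<n$,*
$$\mathbb P\big(|\hat s-s_1|\le L\big)\le\frac{\log6}{\log\big(n/(2L+1)\big)}.$$

As an example, take $\beta=1$, $t=\ell$, $n=\ell^2$ and $\rho=\ell^{-\alpha}$. Without indels, the problem is easy for $\alpha<1/4$ and impossible for $\alpha>1/2$. In between it is solvable, but polynomials of degree up to a power of $n$ fail. For constant $\delta>0$, the same holds with the exponents $1/8$ and $1/4$.

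## 4 Discussion

### 4.1 Running time in the hard regime

Let $\beta\le1/2$, $\rho^2w\ge C_0\log^2n$ and $\rho^4w\le1$. By Theorem 2, sums of functions of $r\le c_0/(\rho^4w)$ sequences are useless, as long as $tr\ell\ll n$. By Theorem 3, the choice $r=\lceil C_0\log^2n/(\rho^4w)\rceil$ makes at most $r$ errors, provided that enough sequences carry the motif. So the two bounds on the number of sequences to be examined jointly agree up to a factor $\log^2n$. Under the usual correspondence between degree and time [14], they predict a running time $\exp\big(\widetilde\Theta(1/(\rho^4w))\big)$.

### 4.2 Comparison with clustering

The copies of the motif form a small cluster among all windows, with squared separation about $\rho^2w$ in effective dimension $w$. Our barrier $\rho^2w\asymp\sqrt w$ has the same form as the barrier of [17] for mixtures with many components. It does not follow from that result, because windows overlap and indels give each copy its own centre.

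### 4.3 Limitations

Theorems 1 and 2 are unconditional statements about classes of estimators. They are evidence of hardness for all efficient algorithms, not a proof of it, and the low-degree heuristic has counterexamples in other settings [22].

For $t>nw/\ell$, Theorem 1 still holds, but we have no matching algorithm. We do not know whether Theorem 2 extends to $\beta=1$. Our algorithm only locates a copy within $2\ell$, and our lower bounds concern the placements rather than $\mu$ itself. Finally, the logarithmic factors make the results uninformative for short motifs, such as those of the benchmark in [4].

## Appendix A. Proof of Theorem 1

We state three lemmas, deduce the theorem, and then prove the lemmas.

Let $Y=(Y_e)_{e\in E}$ be a finite family of variables with values in finite sets. For $S\subset E$, let $\mathcal H_S$ be the space of functions of $y_S$ that have mean zero in each variable under the uniform measure $\mathbb Q$. We equip it with the inner product of $L^2(\mathbb Q)$. Given a square-integrable $x$, define $M_S,M^x_S\in\mathcal H_S$ by
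$$\langle M_S,g\rangle=\mathbb E[g(Y_S)],\qquad\langle M^x_S,g\rangle=\mathbb E[x\,g(Y_S)]\qquad(g\in\mathcal H_S).$$
Since $M_\emptyset=1$, the relations
$$M_S^x=\sum_{T\subset S}K_T\otimes M_{S\setminus T}\tag{1}$$
define $K_T\in\mathcal H_T$ recursively.

**Lemma 1.** *Assume that $Y$ is distributed as some vector $\tilde Y$ in which each coordinate has been replaced, independently with probability $1/2$, by a fresh uniform value. If $f$ is a sum of functions of at most $D$ coordinates, then*
$$\mathbb E\big[(f(Y)-x)^2\big]\ge\mathbb E[x^2]-\sum_{|T|\le D}4^{|T|}\|K_T\|^2 .$$

Throughout, $\omega'$ is an independent copy of $\omega$, and
$$R_a=\{(j,j')\in[\ell]^2:\ \varphi_a(j)\text{ and }\varphi'_a(j')\text{ are defined and equal}\}.$$
A *matching* is a subset of $[\ell]^2$ in which no two points share their first or their second coordinate. Each $R_a$ is a matching, because $\varphi_a$ and $\varphi'_a$ are strictly increasing. The $R_a$ are independent given $\omega$, and also given $(\omega,s')$.

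**Lemma 2.** *For every fixed matching $\gamma$, point $u\in[\ell]^2$ and integer $m\ge0$,*

(a) $\mathbb E\big[|R_a\cap\gamma|^m\mid\omega,s'\big]\le m!\,(3w)^m$;

(b) $\mathbb E\big[\mathbf 1\{u\in R_a\}\,|R_a\cap\gamma|^m\mid\omega\big]\le(m+1)!\,(3w)^m/n$.

*In particular, $\mathbb E\big[e^{\theta|R_a\cap\gamma|}\mid\omega,s'\big]\le2$ for $0\le\theta\le1/(6w)$.*

For $A\subset[t]$, let $N_A=|\bigcap_{a\in A}R_a|$. The *rank* of a family of subsets of $[t]$ is the size of their union minus the number of connected components of the hypergraph they form. Set $W=w\vee(t\ell/n)$.

**Lemma 3.** *Let $A_1,\dots,A_m$ be subsets of $[t]$, not necessarily distinct, each of size at least two. Let $\mathrm{rk}$ be their rank. Then*
$$\mathbb E\Big[\prod_{k=1}^mN_{A_k}\,\Big|\,\omega\Big]\le t^{-\mathrm{rk}}\,\big(3(m+1)W\big)^m .$$

We now prove the theorem. We may assume that $\mathbb E[x]=0$ and $\mathbb E[x^2]=1$. The condition on $\zeta$ forces $\rho\le1/2$. So Lemma 1 applies with the letters as coordinates, $\tilde Y$ being the model with parameter $2\rho$.

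**Step 1: reduction to cumulants.** Let $\psi_1,\dots,\psi_{q-1}$ be an orthonormal basis of the centred functions on $[q]$. Then $|\psi_c|\le\sqrt q$. Consider distinct letters $(a_k,i_k)$ and indices $c_k\in[q-1]$, for $k\in[d]$, and put
$$X_k=\mathbb E\big[\psi_{c_k}(Y_{a_k,i_k})\mid\mu,\omega\big]=\rho\sum_j\psi_{c_k}(\mu_j)\,\mathbf 1\{\varphi_{a_k}(j)=i_k\}.$$
The letters are independent given $(\mu,\omega)$. Hence, in the product basis, (1) is the usual recursion between moments and joint cumulants $\kappa$. We get $K_\emptyset=0$ and
$$\Sigma_d:=\sum_{|T|=d}\|K_T\|^2=\frac1{d!}\sum_{\mathbf c,\mathbf a,\mathbf i}\kappa(x,X_1,\dots,X_d)^2 .$$

As in [18], we condition on $\omega$ and use the law of total cumulance [24]. Given $\omega$, the variable $x$ is constant. The conditional cumulant of $(X_k)_{k\in B}$ is $\rho^{|B|}\kappa_BH_B$, where
$$\kappa_B=\kappa\big(\psi_{c_k}(\mu_1):k\in B\big),\qquad H_B=\sum_j\prod_{k\in B}\mathbf 1\{\varphi_{a_k}(j)=i_k\}.$$
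Since $\kappa_B=0$ when $|B|=1$, we obtain
$$\kappa(x,X_1,\dots,X_d)=\rho^d\sum_P\Big(\prod_{B\in P}\kappa_B\Big)\,\kappa\big(x,(H_B)_{B\in P}\big),\tag{2}$$
where $P$ runs over the partitions of $[d]$ into blocks of size at least two. In particular $\Sigma_1=0$, and we take $d\ge2$ from now on.

**Step 2: pruning.** Let $A_B=\{a_k:k\in B\}$. Call $\mathbf a$ *admissible* for $P$ if $|A_B|=|B|$ for every block, and every connected component of the hypergraph $(A_B)_{B\in P}$ contains sequence $1$ or sequence $2$.

If the first condition fails, then some $H_B$ is zero, because one letter of the motif cannot occupy two positions of a sequence. If the second fails, the variables $H_B$ of one component are independent of $x$ and of the other $H_B$, so the cumulant vanishes, as in [16, 17]. Thus only admissible $\mathbf a$ contribute to the term $P$ of (2).

**Step 3: from cumulants to moments.** We use the formula
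$$\kappa(U_1,\dots,U_m)=\sum_\sigma(-1)^{|\sigma|-1}(|\sigma|-1)!\prod_{G\in\sigma}\mathbb E\prod_{k\in G}U_k,$$
where $\sigma$ runs over the partitions of $[m]$. The absolute values of its coefficients sum to at most $m^m$. It follows that $\prod_B|\kappa_B|\le(d\sqrt q)^d$. There are at most $d^d$ partitions $P$, and $|P|+1\le d$. Applying the triangle inequality in $\ell^2$ over $(\mathbf a,\mathbf i)$, and then summing over $\mathbf c$, we get
$$\Sigma_d\le\frac{q^{2d}\rho^{2d}d^{6d}}{d!}\ \max_{P,\sigma}\ \sum_{\mathbf a\text{ admissible}}\ \sum_{\mathbf i}\ \prod_{G\in\sigma}\Big(\mathbb E\Big[x^{\epsilon_G}\prod_{B\in G}H_B\Big]\Big)^2 .\tag{3}$$
Here $\sigma$ is a partition of $\{x\}\cup P$, and $\epsilon_G\in\{0,1\}$ indicates whether $x\in G$. The terms are non-negative, so we let $\mathbf i$ range over all tuples of positions.

Different groups $G$ involve different indices $i_k$, so the sum over $\mathbf i$ factorizes. Write each square using the copy $\omega'$. Summing $H_BH'_B$ over $(i_k)_{k\in B}$ gives $N_{A_B}$. The factor of $G$ therefore equals
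$$\mathbb E\Big[(xx')^{\epsilon_G}\prod_{B\in G}N_{A_B}\Big]\le\mathbb E\Big[x^{2\epsilon_G}\prod_{B\in G}N_{A_B}\Big]\le t^{-\mathrm{rk}(G)}(3dW)^{m_G},$$
where $m_G$ is the number of blocks in $G$. The first inequality uses $|xx'|\le(x^2+x'^2)/2$ and the invariance of $N_A$ under the exchange of $\omega$ and $\omega'$. The second is Lemma 3.

The rank is subadditive, since the union of spanning forests of the groups spans the whole hypergraph. As $|P|\le d/2$, the product over $G$ is at most $t^{-\mathrm{rk}(P)}(3dW)^{d/2}$.

**Step 4: counting.** The *pattern* of $\mathbf a$ records which $a_k$ are equal to each other, to $1$, or to $2$. There are at most $(d+2)^d\le(2d)^d$ patterns. Given $P$, the pattern determines admissibility and $\mathrm{rk}(P)$.

For an admissible pattern, every component contains $1$ or $2$, so at most $\mathrm{rk}(P)$ other sequences appear. Hence at most $t^{\mathrm{rk}(P)}$ tuples have this pattern. The maximum in (3) is then at most $(2d)^d(3dW)^{d/2}$. Using $d!\ge(d/e)^d$, we obtain for $2\le d\le D$
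$$4^d\Sigma_d\le\big(8\sqrt3\,e\,q^2d^{13/2}\rho^2\sqrt W\big)^d\le\zeta^{d/2}.$$
Finally $\sum_{d\ge2}\zeta^{d/2}\le2\zeta$, and Lemma 1 gives the theorem. ∎

### A.1 Proof of Lemma 1

This is the argument of [16], written with a dual certificate as in [23]. Let $Z_e$ be the fresh uniform values, drawn for all $e$. Take $g\in\mathcal H_S$ and $g'\in\mathcal H_T$.

If some $e\in T$ lies outside $S$, or is not replaced, then $Z_e$ appears only in $g'(Z_T)$, and averaging over it gives zero. If $T\subset S$, all coordinates of $T$ are replaced with probability $2^{-|T|}$. This event and $Z_T$ are independent of each other and of $Y_{S\setminus T}$. Hence
$$\mathbb E[g(Y_S)g'(Z_T)]=\mathbf 1\{T\subset S\}\,2^{-|T|}\langle g,g'\otimes M_{S\setminus T}\rangle .$$

Set $U=\sum_{|T|\le D}2^{|T|}K_T(Z_T)$. By (1), we have $\mathbb E[g(Y_S)U]=\mathbb E[g(Y_S)x]$ whenever $|S|\le D$. The function $f$ is a sum of such functions $g$, so
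$$\mathbb E[(f-x)^2]=\mathbb E[x^2]-2\,\mathbb E[fU]+\mathbb E[f^2]\ge\mathbb E[x^2]-\mathbb E[U^2].$$
By orthogonality, $\mathbb E[U^2]=\sum_{|T|\le D}4^{|T|}\|K_T\|^2$. ∎

### A.2 Proof of Lemma 2

Let $\nu(g)$ be the largest atom of a sum of $g$ steps, with $\nu(0)=1$. A centred step has characteristic function $1-\delta(1-\cos\theta)$, which lies in $[0,e^{-2\delta\theta^2/\pi^2}]$ for $|\theta|\le\pi$. Fourier inversion gives $\nu(g)\le1\wedge(\delta g)^{-1/2}$. Therefore
$$\sum_{g=0}^\ell\nu(g)\le1+2w\le3w.$$

Fix $\omega$. The event $(j,j')\in R_a$ prescribes the value of $s'_a+\eta'_{a,1}+\dots+\eta'_{a,j'}$. Consider points with second coordinates $j'_1\le\dots\le j'_m$, and put $j'_0=0$. Given $s'$, they all belong to $R_a$ with probability at most $\prod_{k=1}^m\nu(j'_k-j'_{k-1})$. If we also average over $s'_a$, the first factor can be replaced by $1/n$.

For (a), expand $|R_a\cap\gamma|^m$ over $m$-tuples of points of $\gamma$. A point of $\gamma$ is determined by its second coordinate. So a tuple is determined by one of $m!$ orderings and by its $m$ gaps, and we sum over the gaps.

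For (b), add $u$ to the tuple. There are $(m+1)!$ orderings. Since $u$ is fixed, the $m$ gaps between consecutive points determine the tuple.

The last claim follows from (a), because $\sum_m(3w\theta)^m\le2$. ∎

### A.3 Proof of Lemma 3

Different components are independent given $\omega$, so we may assume that the hypergraph is connected. Order the sets so that each one after the first meets an earlier one, and pick a root in $A_1$. An element of $A_k$ is *new* if it is not the root and belongs to no earlier set. Let $h_k$ be the number of new elements of $A_k$, so that $\sum_kh_k=\mathrm{rk}$. Order the sequences by the set in which they are new, starting with the root.

- If $h_k\ge1$, choose an element $a^-$ of $A_k$ that is not new, and use
$$N_{A_k}\le\sum_{u\in R_{a^-}}\ \prod_{a\text{ new in }A_k}\mathbf 1\{u\in R_a\}.$$
- If $h_k=0$, let $a$ be the last element of $A_k$ and $a^-$ another one. Use $N_{A_k}\le|R_a\cap R_{a^-}|$, and *charge* this factor to $a$.

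Let $m_a$ be the number of factors charged to $a$. None is charged to the root. By Hölder's inequality and Lemma 2(b), integrating out $R_a$ given the earlier sequences bounds the product of $\mathbf 1\{u\in R_a\}$ and these factors by $(m_a+1)!\,(3w)^{m_a}/n$.

Now treat the sets with $h_k\ge1$ from last to first. For each of the at most $\ell$ points $u\in R_{a^-}$, integrate out the new elements of $A_k$ from last to first. This gives
$$t^{\mathrm{rk}}\,\mathbb E\Big[\prod_kN_{A_k}\,\Big|\,\omega\Big]\le\prod_{k:\,h_k\ge1}\ell\Big(\frac tn\Big)^{h_k}\ \prod_a(m_a+1)!\,(3w)^{m_a}.$$
Since $t\le n$, each factor of the first product is at most $W$. Since $(m_a+1)!\le(m+1)^{m_a}$, each set with $h_k=0$ contributes at most $3(m+1)W$. ∎

## Appendix B. Proof of Theorem 2

Let $\lambda(y,y')=q\mathbf 1\{y=y'\}-1$, which is centred in each argument. Given $(\mu,\omega_a)$, the density of $Y_a$ with respect to $\mathbb Q$ is
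$$L_{\mu,\omega_a}(y)=\prod_j\big(1+\rho\lambda(\mu_j,y_{\varphi_a(j)})\big),$$
where the product runs over the placed letters. For a uniform letter $y$, we have $\mathbb E[\lambda(z,y)\lambda(z',y)]=\lambda(z,z')$. Hence
$$\langle L_{\mu,\omega_a},L_{\mu',\omega'_a}\rangle=\prod_{(j,j')\in R_a}\big(1+\rho^2\lambda(\mu_j,\mu'_{j'})\big).\tag{4}$$

For $S\subset[t]$, let $\mathcal G_S$ be the bipartite multigraph on two copies of $[\ell]$ that has one edge for each $a\in S$ and each point of $R_a$. Define
$$\Xi_S=\sum_H\rho^{2|H|}\,\Big|\mathbb E_{\mu,\mu'}\prod_{(j,j')\in H}\lambda(\mu_j,\mu'_{j'})\Big|,$$
where $H$ runs over the sets of edges of $\mathcal G_S$, and $\mu'$ is an independent copy of $\mu$.

**Lemma 4.** *If $|S|=k$ and $k\rho^2(1\vee\rho^2w)\le c_0$, then $\mathbb E[\Xi_S\mid\omega,s']\le3^k$.*

We apply Lemma 1 with the sequences as coordinates. Its hypothesis holds because $\beta\le1/2$, with $\tilde Y$ the model with parameter $2\beta$. Assume again that $\mathbb E[x]=0$ and $\mathbb E[x^2]=1$.

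For $|S|=k\le r$, we have $M^x_S=\mathbb E\big[x\bigotimes_{a\in S}(L_{\mu,\omega_a}-1)\big]$, and so
$$\|M^x_S\|^2=\mathbb E\Big[xx'\prod_{a\in S}\big(\langle L_{\mu,\omega_a},L_{\mu',\omega'_a}\rangle-1\big)\Big].$$
By (4), the product vanishes unless $R_a\ne\emptyset$ for all $a\in S$. This requires the event
$$F=\{|s_a-s'_a|<2\ell\text{ for all }a\in S\},$$
whose probability given $\omega$ is at most $(4\ell/n)^k$. Expanding the product shows that its average over $(\mu,\mu')$ is at most $\Xi_S\mathbf 1_F$ in absolute value. This quantity is invariant under the exchange of $\omega$ and $\omega'$. By Lemma 4,
$$\|M^x_S\|^2\le\mathbb E\big[x^2\,\Xi_S\mathbf 1_F\big]\le(12\ell/n)^k .$$
The same argument with $x=1$ gives $\|M_S\|^2\le(12\ell/n)^k$.

We have $K_\emptyset=M^x_\emptyset=0$. For $T\neq\emptyset$, solving (1) gives
$$K_T=\sum(-1)^m\,M^x_{S_0}\otimes M_{S_1}\otimes\dots\otimes M_{S_m},$$
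where the sum runs over the ordered partitions $(S_0,\dots,S_m)$ of $T$ into non-empty sets. For $|T|=k$ there are at most $k^k$ of them, so $\|K_T\|^2\le k^{2k}(12\ell/n)^k$. Using $\binom tk\le(et/k)^k$, we get
$$\sum_{|T|\le r}4^{|T|}\|K_T\|^2\le\sum_{k=1}^r\Big(\frac{48e\,tk\ell}n\Big)^k\le\sum_{k\ge1}\Big(\frac{131\,tr\ell}n\Big)^k .$$
If $300\,tr\ell/n\ge1$, there is nothing to prove. Otherwise the last sum is at most $262\,tr\ell/n$, and Lemma 1 gives the theorem. ∎

### B.1 Proof of Lemma 4

The expectation in the definition of $\Xi_S$ is at most $q^{|H|}$ in absolute value. It vanishes if $H$ has a vertex of degree one. For $q=2$ it vanishes unless all degrees are even, a parity constraint like the one in [17].

So every connected component of a contributing $H$ contains a cycle, where two parallel edges count as a cycle of length two. Therefore
$$\log\Xi_S\le\sum_{H\text{ connected, containing a cycle}}(q\rho^2)^{|H|}.$$

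**Reduction to cycles.** The degrees of $\mathcal G_S$ are at most $k$. Fix a cycle of length $v$, and let $H$ be a connected set formed by this cycle and $g$ other edges. Explore $H$ breadth first from the cycle, breaking ties by a fixed rule. It has at most $v+g$ vertices, and each of them offers at most $k$ edges. So $H$ is determined by a choice of $g$ slots among $k(v+g)$, which leaves at most
$$\binom{k(v+g)}g\le e^{v+g}k^g$$
possibilities. Put $z=eq\rho^2$. The assumption gives $kz\le1/2$, and summing over $g$ yields
$$\log\Xi_S\le2\sum_{\text{cycles}}z^{\text{length}}.$$

**Counting cycles.** The number of cycles of length two is $N=\sum_{a<a'}|R_a\cap R_{a'}|$, where the sum is over pairs in $S$. Let $A$ be the $\ell\times\ell$ matrix of edge multiplicities. It is a sum of $k$ partial permutation matrices, so $\|A\|_{op}\le k$ and $\|A\|_F^2\le k\ell+2N$. The number of cycles of length $2m\ge4$ is then at most
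$$\mathrm{Tr}\big((AA^\top)^m\big)\le k^{2m-2}(k\ell+2N).$$
Using $kz\le1/2$ again,
$$\log\Xi_S\le2z^2N+\tfrac83z^4k^2(k\ell+2N)\le4z^2N+4z^4k^3\ell .$$

Let $\theta=4z^2$. The assumption gives $\theta k\le4e^2/(200w)\le1/(6w)$. Since $\ell\le w^2$, the last term above is at most $k/144$.

**Integrating out the matchings.** By convexity, $\exp\big(\theta\sum_{a<a'}|R_a\cap R_{a'}|\big)$, for fixed $a'$, is at most an average of the variables $\exp(\theta k|R_a\cap R_{a'}|)$ over $a<a'$. By Lemma 2, its expectation given $\omega$, $s'$ and the earlier matchings is at most $2$. Integrating from the last sequence to the first gives $\mathbb E[e^{\theta N}\mid\omega,s']\le2^k$. We conclude with $2e^{1/144}\le3$. ∎

## Appendix C. Proof of Theorem 3

Write $\Lambda=\log n$ and $\xi=\rho^2p(1\wedge r\rho^2)$, so that $\tau=c_1\sqrt\xi$. We have $b\le C\Lambda\ell/w$ and $w\ge\mathrm{snr}_r\ge C_0\Lambda^2$. It follows that $p\ge cw/\Lambda$ and
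$$p\wedge\rho^2rp\ \ge\ \xi\ \ge\ c\,\mathrm{snr}_r/\Lambda\ \ge\ c\,C_0\Lambda .\tag{5}$$
The constant $C_0$ is chosen last and large, which also forces $n$ to be large. Each of the finitely many statements below then holds with probability at least $1-2n^{-2}$, after a union bound over sequences and letters. We analyse steps 1–3 of the algorithm, step 4 being symmetric. A *carrier* is a sequence with $I_a=1$.

**The placements.** By Bernstein's inequality and the choice of $b$,
$$|\eta_{a,1}+\dots+\eta_{a,j}-j|\le b/4\qquad\text{for all }a,j.$$
For a carrier $a$ and $m\in[p]$, let $J_{a,m}=\{j:\varphi_a(j)-s_a\in((m-1)b,mb]\}$. These sets are disjoint and have size at most $b$. Every undeleted $j$ in $((m-1)b+b/4,\ mb-b/4]$ belongs to $J_{a,m}$.

There are $pb/2$ such central indices in total. For two given carriers, each is deleted in neither with probability at least $9/16$, independently of the others. By Hoeffding's inequality and (5),
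$$\sum_m|J_{a,m}\cap J_{a',m}|\ge pb/8\qquad\text{for all carriers }a\ne a'.$$

**The motif.** For a carrier $a$, write $V_a(s_a)=\rho\Theta_a+E_a$, where
$$\Theta_{a,m}=b^{-1/2}\sum_{j\in J_{a,m}}h(\mu_j).$$
Given $(\mu,\omega)$, all coordinates of all the $E_a$ are independent, centred and sub-Gaussian with variance proxy $1$.

The product $\langle\Theta_a,\Theta_{a'}\rangle$ is a quadratic form in the variables $h(\mu_j)$, which are independent, bounded and centred, with variance $2/q$. Its matrix is $\Gamma=b^{-1}\sum_m\mathbf 1_{J_{a,m}}\mathbf 1_{J_{a',m}}^\top$. It satisfies $\|\Gamma\|_{op}\le1$, $\|\Gamma\|_F^2\le p$ and $p/8\le\mathrm{Tr}\,\Gamma\le p$ for $a\neq a'$, and the same upper bounds hold for $a=a'$.

By the Hanson–Wright inequality [25], the form differs from its mean $(2/q)\mathrm{Tr}\,\Gamma$ by at most $C(\sqrt{p\Lambda}+\Lambda)\le p/(8q)$. Hence, for all carriers $a\ne a'$,
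$$\langle\Theta_a,\Theta_{a'}\rangle\ge\frac p{8q},\qquad\|\Theta_a\|^2\le2p .$$

**One template hits every carrier.** Fix a set $A$ of $r$ carriers in the first half. Let $v=\sum_{a\in A}V_a(s_a)$ and $\bar E=\sum_{a\in A}E_a$. The coordinates of $\bar E$ are independent with variance proxy $r$, and $p\ge2\Lambda$, so $\|\bar E\|^2\le Crp$. Therefore
$$\|v\|\le C\sqrt{rp}\,(1\vee\rho\sqrt r).$$
For every carrier $a'$ of the second half, sub-Gaussian tail bounds give
$$\begin{aligned}\langle v,V_{a'}(s_{a'})\rangle&=\rho^2\sum_{a\in A}\langle\Theta_a,\Theta_{a'}\rangle+\rho\langle\bar E,\Theta_{a'}\rangle+\langle v,E_{a'}\rangle\\&\ge\frac{\rho^2rp}{8q}-C\rho\sqrt{rp\Lambda}-C\|v\|\sqrt\Lambda .\end{aligned}$$
By (5), the second term is at most half of the first. In particular $v\ne0$, and
$$\frac{\langle v,V_{a'}(s_{a'})\rangle}{\|v\|}\ge c\sqrt\xi-C\sqrt\Lambda\ge c_1\sqrt\xi=\tau,$$
if $c_1=c/2$ and $C_0$ is large. So $v$ hits every carrier of the second half.

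**No template has many false hits.** A hit at $i$ in sequence $a$ is *false* if $I_a=0$ or $|i-s_a|>2\ell$. Condition on $\mu$, $\omega$ and the first half. This fixes the templates, of which there are at most $n^{2r}$.

The window of a false hit consists of independent uniform letters. So a given template has a false hit in a given sequence with probability at most $ne^{-\tau^2/2}$, independently across sequences. By (5), we have $\tau^2\ge8\Lambda$. The template therefore has false hits in at least $m$ sequences with probability at most
$$\big(tne^{-\tau^2/2}\big)^m\le e^{-m\tau^2/4}.$$
Take $m=\lceil8(r+1)\Lambda/\tau^2\rceil$ and apply a union bound. With probability at least $1-n^{-2}$, every template has false hits in at most $m_0:=16r\Lambda/\tau^2$ sequences.

**Conclusion.** The selected template hits at least as many sequences as there are carriers in the second half. So the number of carriers it misses is at most the number of non-carriers it hits, which is at most $m_0$. The algorithm is correct on every sequence that is not a missed carrier and has no false hit. Over both halves, the number of errors is at most
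$$4m_0\le\frac{Cr\Lambda^2}{\mathrm{snr}_r},$$
by (5). This proves the theorem, since $C\le C_0$ for $C_0$ large. ∎

## Appendix D. Proof of Theorem 4

Write $\mathsf I$ for mutual information. We use two standard facts. The information $\mathsf I(U;Y)$ is at most the average divergence $\mathrm{KL}(\mathbb P_{Y|U}\|\mathbb Q)$. Also, $\mathrm{KL}(\mathbb P\|\mathbb Q)\le\log\|d\mathbb P/d\mathbb Q\|^2$, with the norm of $L^2(\mathbb Q)$.

**Case $t\rho^2\le c_0$.** Here $t\rho^4w=\mathrm{snr}_t\le c_0$, so Lemma 4 applies to $S=[t]$. By (4), for every value of $s=(s_a)$,
$$\Big\|\frac{d\mathbb P_{Y|s}}{d\mathbb Q}\Big\|^2\le\mathbb E\big[\Xi_{[t]}\mid s,\ s'=s\big]\le3^t .$$
Thus $\mathsf I(s;Y)\le t\log3$. The $s_a$ are independent and the sequences are exchangeable, so $t\,\mathsf I(s_1;Y)\le\mathsf I(s;Y)\le t\log 3$.

**Case $t\rho^2>c_0$.** Here $\rho^2w\le\mathrm{snr}_t/c_0\le1/(6q)$. Given $\mu$, the other sequences are independent of $(s_1,Y_1)$. By (4) and Jensen's inequality,
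$$\mathsf I(s_1;Y)\le\mathsf I(s_1;Y_1\mid\mu)\le\log\mathbb E\Big[\prod_{(j,j')\in R_1}\big(1+\rho^2\lambda(\mu_j,\mu_{j'})\big)\ \Big|\ s_1'=s_1\Big].$$

The matching $R_1$ is the graph of a strictly increasing partial map of $[\ell]$. Its orbits are therefore fixed points and disjoint paths. Averaging over $\mu$, each path contributes $1$, because $\lambda$ is centred. Each fixed point contributes $1+(q-1)\rho^2\le e^{q\rho^2}$. Lemma 2, applied to the diagonal matching with $\theta=q\rho^2\le1/(6w)$, gives $\mathsf I(s_1;Y)\le\log2$.

In both cases $\mathsf I(s_1;Y)\le\log3$. If $s_1$ and $Y$ were independent, the event $|\hat s-s_1|\le L$ would have probability at most $(2L+1)/n$. Fano's inequality then gives
$$\mathbb P\big(|\hat s-s_1|\le L\big)\le\frac{\mathsf I(s_1;Y)+\log2}{\log\big(n/(2L+1)\big)},$$
which completes the proof. ∎
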